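\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generating graphs of soluble groups]{A short proof of the diameter bound for the generating graph of a finite soluble group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of two elements $x,y$ of a finite soluble group $G$ belongs to a generating pair. Lucchini proved that $\langle x,a\rangle=\langle a,b\rangle=\langle b,y\rangle=G$ for suitable $a,b\in G$. We give a short, self-contained proof of this theorem. It uses neither crowns nor matrices, and nothing deeper than Sylow's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct nonidentity elements of a finite group $G$ are adjacent in the generating graph $\Gamma(G)$ when together they generate $G$. Deleting the isolated vertices leaves a graph $\Delta(G)$. Crestani and Lucchini \cite{CL} showed that $\Delta(G)$ is connected when $G$ is soluble, and Lucchini \cite[Theorem 1]{L} strengthened this as follows.

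\begin{thm}\label{main}
For every finite soluble group $G$ that can be generated by two elements, $\Delta(G)$ is a connected graph of diameter at most $3$.
\end{thm}

The value $3$ is attained by a group of order $2^{10}\cdot 3^2$ \cite{L}, and without solubility there is no uniform bound \cite{CL2}.

The proof in \cite{L} uses Gasch\"utz's theory of crowns to reduce to semidirect products $V^\delta\rtimes K$. A rank criterion for generating these groups turns the question into one about three block determinants. That question is settled by normal forms, a probability estimate and a case analysis over $\mathbb F_2$, which relies on Zelinsky's theorem on sums of two invertible matrices. Acciarri and Lucchini \cite{AL} adapted the method to graphs of generating tuples.

Our proof needs none of these tools. In a minimal counterexample, a count shows that every minimal normal subgroup $N$ has exactly $|N|^2/2$ complements. Two explicit automorphisms then show that no two minimal normal subgroups are isomorphic as modules. This forces the complements of some $N$ to be conjugate, which leaves too few of them.

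The closest earlier argument that we know is due to Lucchini and Nemmi \cite[Section 3]{LN}, who prove that connectivity lifts through a soluble normal subgroup. They too count complements of a single minimal normal subgroup, and find that an obstruction splits a coset into two equal halves. Our Step 1 is of this kind. Their argument gives no uniform bound on the diameter; the new ingredient here is Step 2. The two preliminary lemmas rest on classical ideas, which are credited where they appear.

\section{Complements of a minimal normal subgroup}

Throughout, $G$ is a finite soluble group. We write $g\sim h$ if $\langle g,h\rangle=G$, allowing $g$ and $h$ to be equal or trivial.

Let $N$ be a minimal normal subgroup of $G$, so that $N$ is abelian of prime power order. If $H$ is a proper subgroup with $HN=G$, then $H\cap N$ is normal in $G$ and hence trivial, so $H$ is a complement of $N$. It follows that the complements of $N$ are exactly the maximal subgroups not containing $N$. If $H$ is one of them and $X$ is an abelian normal subgroup of $G$ containing $N$, then
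\begin{equation}\label{split}
X=N\times (X\cap H)\quad\text{and}\quad X\cap H\trianglelefteq G,
\end{equation}
by Dedekind's law and because both $H$ and $N$ normalize $X\cap H$.

The counting in the first lemma goes back to Gasch\"utz \cite{G1,G2}. For part (2), compare \cite[Lemma 6]{CL} and \cite[Corollary 7]{L}.

\begin{lemma}\label{count}
Let $N$ be a minimal normal subgroup of $G$, suppose that $\langle g,h\rangle N=G$, and put
$$D(g,h)=\{(u,v)\in N\times N\mid gu\not\sim hv\}.$$
\begin{enumerate}
\item The set $D(g,h)$ is empty or a coset of a subgroup of $N\times N$, and its size is the number of complements of $N$.
\item If $g$ belongs to a generating pair of $G$, then $g\sim hv$ for at least half of the elements $v\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A complement of $N$ contains exactly one element of $gN$ and one of $hN$, and these generate it. So $(u,v)\mapsto\langle gu,hv\rangle$ is a bijection from $D(g,h)$ to the set of complements.

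Changing $g$ and $h$ within their cosets translates $D(g,h)$. Thus, if this set is not empty, we may assume that $H=\langle g,h\rangle$ is a complement. The complements are then the sets $\{k\delta(k)\mid k\in H\}$, with $\delta\colon H\to N$, that are closed under multiplication. Closure means that $\delta(kl)=\delta(k)^l\delta(l)$ for all $k,l\in H$. As $N$ is abelian, these maps $\delta$ form a group under pointwise multiplication, and $D(g,h)$ is its image under the homomorphism $\delta\mapsto(\delta(g),\delta(h))$.

(2) By (1), the set $E=\{v\in N\mid (1,v)\in D(g,h)\}$ is empty or a coset of a subgroup of $N$. By the bijection above, $|E|$ is the number of complements containing $g$, so it does not depend on $h$. Computing it with an element $h'\sim g$ in place of $h$ gives $|E|<|N|$. Hence $|E|\le |N|/2$.
\end{proof}

The proof of the next lemma ends with the classical Sylow normalizer argument for the conjugacy of complements in a primitive soluble group (see \cite[Chapter A, Section 15]{DH} for that theorem).

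\begin{lemma}\label{conj}
Suppose that $G\ne1$, that every minimal normal subgroup of $G$ has a complement, and that no two distinct minimal normal subgroups are $G$-isomorphic. Then $G$ has a minimal normal subgroup whose complements are all conjugate.
\end{lemma}

\begin{proof}
Let $A$ be the last nontrivial term of the derived series of $G$. Repeated use of \eqref{split} gives $A=N\times N_1\times\dots\times N_t$, where $t\ge 0$ and each factor is a minimal normal subgroup of $G$. Every complement $H$ of $N$ contains every $N_i$: otherwise $H$ also complements $N_i$, and $N_i\cong_G A/(A\cap H)\cong_G N$ by \eqref{split}. Factoring out $N_1\cdots N_t$, it therefore suffices to prove that the complements of $N$ are conjugate when $N=A$.

If $N=G$, there is only one complement. Otherwise $N=B'$, where $B$ is the preceding term of the derived series. For each complement $H$ we have $B=N(B\cap H)$, and $B\cap H\cong B/N$ is abelian. If $B$ were nilpotent, then $N\cap Z(B)\ne1$, so $N\le Z(B)$ and $B$ would be abelian. Hence we can fix a prime $r$ such that the Sylow $r$-subgroups of $B$ are not normal in $B$. They cannot contain $B'=N$, so $r$ does not divide the prime power $|N|$.

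For any complement $H$, the unique Sylow $r$-subgroup $Q$ of $B\cap H$ is thus a Sylow $r$-subgroup of $B$. It is normal in the maximal subgroup $H$ but not in $G$, so $H=N_G(Q)$. By Sylow's theorem, all such normalizers are conjugate.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We show that if each of $x,y\in G$ belongs to a generating pair, then
\begin{equation}\label{walk}
x\sim a\sim b\sim y\quad\text{for some } a,b\in G.
\end{equation}
This suffices. If $G$ is not cyclic, then \eqref{walk} is a walk of length $3$ in $\Delta(G)$. If $G$ is cyclic, a generator is adjacent to every other vertex.

Let $G,x,y$ be a counterexample to \eqref{walk} with $|G|$ as small as possible; clearly $G\ne 1$. For a minimal normal subgroup $N$ of $G$, call $(a,b)$ an \emph{$N$-pair} if
$$x\sim a,\qquad \langle a,b\rangle N=G,\qquad b\sim y.$$
There is an $N$-pair for every $N$. Indeed, \eqref{walk} holds in $G/N$, and Lemma \ref{count}(2) lets us choose representatives $a,b$ of the two middle cosets with $x\sim a$ and $b\sim y$. As \eqref{walk} fails in $G$, every $N$-pair generates a complement of $N$.

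\medskip
\noindent\textbf{Step 1.} \emph{Let $N$ be a minimal normal subgroup of $G$.}
\begin{enumerate}
\item[(i)] \emph{If $(a,b)$ is an $N$-pair and $c\in aN$, then exactly one of $x\sim c$ and $c\sim b$ holds.}
\item[(ii)] \emph{There are exactly $|N|^2/2$ complements of $N$, and at least one contains $x$.}
\end{enumerate}

Let $(a,b)$ be an $N$-pair. Both $x$ and $b$ belong to generating pairs. By Lemma \ref{count}(2), each of the relations $x\sim c$ and $c\sim b$ therefore holds for at least half of the elements $c\in aN$. They never hold together, since $b\sim y$. So each holds for exactly half, and (i) follows.

In particular $x\not\sim c$ for some $c\in aN$, and then $\langle x,c\rangle$ is a complement containing $x$. By (i), every $c\in aN$ lies in a complement, namely $\langle x,c\rangle$ or $\langle c,b\rangle$. Exchanging the roles of $(x,a)$ and $(y,b)$, we see that every element of $bN$ lies in a complement too. Now $D(a,b)$ contains $(1,1)$, so it is a subgroup of $N\times N$ by Lemma \ref{count}(1). We have just shown that its projection to the second factor is onto. The kernel $\{(u,1)\mid au\not\sim b\}$ has order $|N|/2$. Hence $|D(a,b)|=|N|^2/2$, which proves (ii).

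\medskip
\noindent\textbf{Step 2.} \emph{No two distinct minimal normal subgroups of $G$ are $G$-isomorphic.}

\smallskip
Suppose that $N$ and $N^*$ are two such subgroups, and put $U=N\times N^*$. Choose an $N$-pair $(a,b)$ and let $H=\langle a,b\rangle$. By \eqref{split}, $U\cap H\cong_G U/N\cong_G N$, so $U\cap H$ is a minimal normal subgroup of $G$. By Step 1(ii), it has a complement $M$ containing $x$. Using \eqref{split} again,
$$U=(U\cap M)\times(U\cap H),\qquad U\cap M\cong_G U/(U\cap H)\cong_G N.$$
Put $L=H\cap M$, so that $L\cap U=1$. Dedekind's law gives $H=L(U\cap H)$, hence $G=HU=LU$ and $M=L(U\cap M)$. Writing $V$ for the module $N$ in additive notation, we may thus identify $G$ with $L\ltimes(V\oplus V)$ in such a way that
$$M=\{k(u,0)\mid k\in L,\ u\in V\},\qquad H=\{k(0,v)\mid k\in L,\ v\in V\}.$$
Since $L$ acts in the same way on both summands, the maps
$$\sigma\colon k(u,v)\mapsto k(u+v,v),\qquad \tau\colon k(u,v)\mapsto k(u,v-u)$$
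are automorphisms of $G$. The first fixes $x\in M$ and the second fixes $b\in H$. Write $a=l(0,w)$, and define $a_1$ and $a_2$ by
$$a=l(0,w)\ \overset{\sigma}{\longmapsto}\ a_1=l(w,w)\ \overset{\tau}{\longmapsto}\ a_2=l(w,0).$$
Applying $\sigma$ to $x\sim a$ gives $x\sim a_1$. Hence $a_1\not\sim b$, because \eqref{walk} fails. Applying $\tau$ gives $a_2\not\sim b$. Also $x\not\sim a_2$, because both elements lie in $M$.

On the other hand $a_2\in aW$, where $W=\{(v,-v)\mid v\in V\}$. This is a minimal normal subgroup of $G$ that is not contained in the maximal subgroup $H$, so $(a,b)$ is a $W$-pair. By Step 1(i), either $x\sim a_2$ or $a_2\sim b$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

\smallskip
By Steps 1 and 2, Lemma \ref{conj} applies. So for some minimal normal subgroup $N$, the $|N|^2/2$ complements form a single conjugacy class. A subgroup of index $|N|$ has at most $|N|$ conjugates, whence $|N|=2$ and the class has two members. This is impossible, since subgroups of index $2$ are normal.
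\end{proof}

\begin{rem}
Lucchini also proves \cite[Theorem 2]{L} that $\diam(\Delta(G))\le 2$ if $|\End_G(V)|>2$ for every noncentral complemented chief factor $V$ of $G$. His counting argument can be run directly from Lemma \ref{count}, without the M\"obius function.

Let each of $x,y$ belong to a generating pair, and let $N$ be a minimal normal subgroup. The hypothesis passes to quotients, so by induction $\langle x,h\rangle N=\langle y,h\rangle N=G$ for some $h$. The maps $\delta$ in the proof of Lemma \ref{count} form a vector space over the field $\End_G(N)$. Hence the sets $E$ attached to $(x,h)$ and to $(y,h)$ are empty or proper affine subspaces of $N$. If $N$ has no complement, both are empty. If $N$ has a complement and $|N|>2$, then $|\End_G(N)|\ge3$, so each has at most $|N|/3$ elements. In either case $x\sim hv\sim y$ for some $v\in N$. There remains the case where every minimal normal subgroup is a direct factor of order $2$. Then $G$ is elementary abelian of order at most $4$, and the claim is clear.
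\end{rem}

\begin{thebibliography}{9}

\bibitem{AL} C. Acciarri and A. Lucchini, \emph{Graphs encoding the generating properties of a finite group}, Math. Nachr. \textbf{293} (2020); arXiv:1707.08348.

\bibitem{CL} E. Crestani and A. Lucchini, \emph{The generating graph of finite soluble groups}, Israel J. Math. \textbf{198} (2013), 63--74.

\bibitem{CL2} E. Crestani and A. Lucchini, \emph{The non-isolated vertices in the generating graph of a direct powers of simple groups}, J. Algebraic Combin. \textbf{37} (2013), 249--263.

\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite soluble groups}, De Gruyter Expositions in Mathematics 4, Walter de Gruyter, Berlin, 1992.

\bibitem{G1} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{G2} W. Gasch\"utz, \emph{Die Eulersche Funktion endlicher aufl\"osbarer Gruppen}, Illinois J. Math. \textbf{3} (1959), 469--476.

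\bibitem{L} A. Lucchini, \emph{The diameter of the generating graph of a finite soluble group}, J. Algebra \textbf{492} (2017), 28--43; arXiv:1701.03346.

\bibitem{LN} A. Lucchini and D. Nemmi, \emph{On the connectivity of the generating and rank graphs of finite groups}, arXiv:2405.16427.

\end{thebibliography}

\end{document}
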